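# Gromov–Hausdorff convergence of q-deformed compact groups and their homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the q-deformation of every simply connected compact semisimple Lie group is a compact quantum metric space for the natural seminorms coming from the quantised enveloping algebra. The same holds for its flag manifolds and double coset spaces. These spaces vary continuously in $q$ and converge to their classical counterparts at a rate $O((1-q)^\alpha)$ with $\alpha>0$. For the Dolbeault–Dirac operator on any irreducible quantum flag manifold, the convergence holds in the quantum propinquity. For the quantised intervals we compute the distance to the limit exactly.

## 1. Introduction

### 1.1 Previous results

Gotfredsen, Kaad and Kyed [GKK] computed the metric that the Dąbrowski–Sitarz Dirac operator induces on the quantised interval $X_q=\{0\}\cup\{q^{2k}:k\ge0\}$. They proved that $X_q$ varies continuously in $q$ and converges to an interval of length $\pi$. The best later results known to me are these.

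- Aguilar, Kaad and Kyed [AKK] proved that the Podleś spheres converge to the round sphere in Rieffel's quantum Gromov–Hausdorff distance $\mathrm{dist}_Q$.
- Kaad and Kyed [KK] proved $\mathrm{dist}_Q$-continuity of a two-parameter family of quantum metrics on $SU_q(2)$.
- For fixed $q$, Mikkelsen and Kaad [MK] proved that quantum projective spaces are compact quantum metric spaces. Kaad [Ka] treated the odd quantum spheres.

These convergence results are confined to rank one and give no rate. In the noncommutative cases they concern $\mathrm{dist}_Q$, which does not see the multiplication. We treat all ranks and Lie types, in a C\*-algebraic distance, with a rate.

### 1.2 Setting

Let $K$ be a simply connected compact semisimple Lie group, with maximal torus $T$, simple roots $\alpha_i$ ($i\in I$) and Cartan matrix $(a_{ij})$. Normalise $(\alpha_i,\alpha_i)=2d_i$ with $d_i\in\mathbb N$, and put $q_i=q^{d_i}$ for $0<q\le1$. We use the Drinfeld–Jimbo generators $e_i$, $f_i=e_i^*$, $H_i$ and $k_i=q_i^{-H_i/2}$, with
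$$[H_i,e_j]=a_{ij}e_j,\qquad [e_i,f_j]=\delta_{ij}[H_i]_{q_i},\qquad \Delta e_i=e_i\otimes k_i+k_i^{-1}\otimes e_i .$$
Modules are finite-dimensional and unitary, with integral weights.

The matrix coefficients $c_{\xi,v}(Z)=\langle\xi,Zv\rangle$ span a Hopf \*-algebra $\mathcal O_q$ with C\*-completion $C(K_q)$. The Haar state $h$ is faithful and the counit $\epsilon$ is bounded. See [NT] for these and other standard facts. Put $\partial_Zc_{\xi,v}=c_{\xi,Zv}$. Then
$$\partial_{e_i}(x^*)=-q_i^{-1}(\partial_{f_i}x)^*.\tag{1}$$

A *subgroup datum* $M$ consists of a set $S\subset I$ and a closed subgroup $T_M\subset T$ containing the circles $\exp(i\mathbb RH_j)$, $j\in S$. In any module, let $p_q^M$ be the orthogonal projection onto the vectors fixed by $T_M$ and killed by $e_j,f_j$ for $j\in S$. Then $h_M(c_{\xi,v})=\langle\xi,p_q^Mv\rangle$ is the Haar state of a quantum subgroup $M_q$.

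Fix two data $M,M'$, write $p_q=p_q^M$ and $p'_q=p_q^{M'}$, and put
$$\mathcal Y_q=\operatorname{span}\{c_{p'_q\xi,\,p_qv}\},\qquad Y_q=\overline{\mathcal Y_q}=C(M'_q\backslash K_q/M_q).$$
This class includes $K_q$, all quantum flag manifolds and the quantum Stiefel manifolds. The quantised interval is $T\backslash SU_q(2)/T$.

Define
$$\ell_q(x)=\max_{i\in I}\max\{\|\partial_{e_i}x\|,\|\partial_{H_i}x\|\}.$$

**Definition.** A family of seminorms $L_q$ on $\mathcal Y_q$ is *admissible* if $L_q(1)=0$, $L_q(x^*)=L_q(x)$ and, locally in $q\in(0,1]$,
$$L_q(x)=\Big\|\sum_{Z}\gamma_Z(q)\otimes\partial_Zx\Big\|,\qquad \ell_q(x)\le C\,L_q(x).$$
Here $Z$ runs over a finite set of words in $e_i,f_i,H_i,k_i^{\pm1}$, and the $\gamma_Z$ are Lipschitz matrix-valued functions.

By (1), the family $\max\{\ell_q(x),\ell_q(x^*)\}$ is always admissible. It satisfies the Leibniz inequality when $T_M=T$.

We extend $L_q$ to $Y_q$ by taking the norm closure of its unit ball. Section 4 shows that this does not change its values on $\mathcal Y_q$. The extension is lower semicontinuous, and it is Leibniz if $L_q$ is.

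Given faithful unital representations of $Y_q$ and $Y_{q'}$ on one Hilbert space, consider the Hausdorff distance in operator norm between the sets $\{x=x^*:L_q(x)\le1\}$ and $\{x=x^*:L_{q'}(x)\le1\}$. Let $\mathfrak d(q,q')$ be its infimum over such representations. This is a variant of the C\*-algebraic distances of [Li]. It dominates both usual distances:

- We have $\mathrm{dist}_Q\le\mathfrak d$. Indeed, if $\eta$ exceeds that Hausdorff distance, then $\|x-y\|/\eta$ is a bridge in the sense of [R2, §5]. Extending a state of one algebra and restricting it to the other moves it by at most $\eta$.
- For Leibniz seminorms, the quantum propinquity [La] is at most $\mathfrak d$. Indeed, the bridge with pivot $1$ has height zero, and its reach is that Hausdorff distance.

### 1.3 New results

**Theorem A.** *For every $K$, $M$, $M'$ and every admissible family:*

(a) *$(Y_q,L_q)$ is a compact quantum metric space for every $q\in(0,1]$.*

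(b) *$\mathfrak d(q,q')\to0$ as $q\to q'$, for every $q'\in(0,1]$.*

(c) *There is $\alpha>0$ such that $\mathfrak d(q,1)=O((1-q)^\alpha)$ as $q\to1$.*

**Theorem B.** *Let $K_q/M_q$ be an irreducible quantum flag manifold, and let $D_q$ be its Dolbeault–Dirac operator, normalised as in Section 7. Then the conclusions of Theorem A hold for the seminorm $\|[D_q,x]\|$ on its maximal domain. In particular, these spaces converge at a power rate, in the quantum propinquity, to the Hermitian symmetric space $K/M$ with an invariant Riemannian metric.*

This covers all quantum projective spaces, Grassmannians, quadrics, Lagrangian and orthogonal Grassmannians, and the two exceptional spaces. Even for the Podleś sphere, the rate and the use of the propinquity go beyond [AKK].

**Theorem C.** *For every $q\in(0,1)$,*
$$\mathrm{dist}_{GH}(X_q,[0,\pi])=\tfrac12(\pi-\operatorname{diam}X_q).$$
*As $q\to1$, this equals $\frac{|\zeta(1/2)|}{\sqrt2}\sqrt{1-q}+O(1-q)$.*

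We do not determine the optimal $\alpha$ in Theorem A, and we do not consider the second parameter of [KK].

The proof reduces everything to rank one through the Reshetikhin–Yakimov formula [RY], which writes $h$ as a convolution of measures on quantised intervals. Conditioning these measures to lie near $0$ gives states that are close to the counit and are dominated by a multiple of $h$, uniformly as $q\to1$.

Three ideas are borrowed. Approximation by convolution with states goes back to Rieffel, and it is combined with the quantised interval in [AKK, MK]. The frame argument in Lemma 5 follows the circle-bundle method of [KK, Ka]. The dilation argument in Lemma 7 is due to Haagerup and Rørdam [HR].

## 2. The quantised interval

We use the conventions of [GKK, AKK] for $SU_q(2)$. Its fundamental unitary is $\begin{pmatrix}a^*&-qb\\ b^*&a\end{pmatrix}$. The element $A=b^*b$ has spectrum $X_q$, where $X_1=[0,1]$. For $q<1$ there is a faithful representation on $L^2(\mathbb T;\ell^2(\mathbb N_0))$ whose fibre at $z\in\mathbb T$ is
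$$a\xi_k=\sqrt{1-q^{2k+2}}\,\xi_{k+1},\qquad b\xi_k=zq^k\xi_k.\tag{2}$$

For $q<1$ put $g_k=(1-q^2)q^k/\sqrt{1-q^{2k+2}}$ and $\theta_k=\arccos q^k$. Then
$$g_k=\frac{\cos^2\theta_k-\cos^2\theta_{k+1}}{\cos\theta_k\sin\theta_{k+1}}
=\frac{2\sin(\theta_{k+1}+\theta_k)\sin(\theta_{k+1}-\theta_k)}{\sin(\theta_{k+1}+\theta_k)+\sin(\theta_{k+1}-\theta_k)}\le2(\theta_{k+1}-\theta_k).$$
Hence
$$\sum_{k\ge n}g_k\le\pi-2\theta_n=2\arcsin q^n\le\pi q^n.\tag{3}$$

**Proof of Theorem C.** By [GKK, Theorem A], $X_q$ is isometric to a closed subset of $\mathbb R$ with consecutive gaps $g_0>g_1>\cdots$ and diameter $\sum g_k$. Since $g_0=\sin\theta_1\le\theta_1$, inequality (3) with $n=1$ gives $\operatorname{diam}X_q\le\pi-g_0$. If we centre this set in $[0,\pi]$, the Hausdorff distance is therefore $\frac12(\pi-\operatorname{diam}X_q)$. Half the difference of the diameters is also a lower bound for $\mathrm{dist}_{GH}$.

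Put $q^2=e^{-\tau}$. Then $\operatorname{diam}X_q=2\sinh(\tau/2)\sum_{k\ge1}(e^{k\tau}-1)^{-1/2}$. The function $(e^x-1)^{-1/2}-x^{-1/2}e^{-x}$ has bounded variation on $(0,\infty)$ and integral $\pi-\sqrt\pi$. Its Riemann sum with step $\tau$ is therefore $\pi-\sqrt\pi+O(\tau)$. The classical expansion
$$\sum_{k\ge1}k^{-1/2}e^{-k\tau}=\sqrt{\pi/\tau}+\zeta(1/2)+O(\tau)$$
now gives $\operatorname{diam}X_q=\pi+\zeta(1/2)\sqrt\tau+O(\tau)$. Finally, $\tau=2(1-q)+O((1-q)^2)$. ∎

**Lemma 1.** *For $q\in(0,1]$, $t\in X_q$ and any polynomial $P$,*
$$|P(t)-P(0)|\le\pi\sqrt t\,\|\partial_eP(A)\|.$$

*Proof.* The map $\partial_e$ is a derivation on $\mathbb C[A]$. We have $\partial_eA=-q^{-1/2}b^*a^*$ and $a^*A=q^2Aa^*$. Thus $\partial_eP(A)=-q^{-1/2}\dot P(A)b^*a^*$, where
$$\dot P(t)=\frac{P(t)-P(q^2t)}{(1-q^2)t},$$
with the ordinary derivative when $q=1$. Since $b^*a^*ab=A(1-q^2A)$,
$$|\dot P(t)|\sqrt{t(1-q^2t)}\le\|\partial_eP(A)\|\qquad(t\in X_q).$$
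For $q<1$ this says $|P(q^{2k})-P(q^{2k+2})|\le g_k\|\partial_eP(A)\|$, and (3) applies. For $q=1$, integrate and use $2\arcsin\sqrt t\le\pi\sqrt t$. ∎

## 3. Reduction to rank one

### 3.1 Conventions

Theorem A is local in $q$, so we work on a small compact interval $J\subset(0,1]$ that is a relative neighbourhood of a given point. Constants $C$ depend only on $K,M,M',J$ and the admissible family. We write $\Gamma_n$ for any bound of the form
$$\Gamma_n=Cn^Cq^{-Cn}.$$
When two parameters occur, $q$ in this formula is the smaller one. Both $C$ and $\Gamma_n$ may change from line to line.

Let $V=\mathbb C\oplus\bigoplus_iV_{\varpi_i}$ be the sum of the trivial and the fundamental modules. It is self-conjugate. For $q\in J$ we can realise it on a fixed Hilbert space, with $H_i$ constant and $e_i$ smooth in $q$. To do so, choose weight bases consisting of monomials in the $f_i$ applied to highest weight vectors, and apply Gram–Schmidt. This works because inner products of such vectors are Laurent polynomials in $q$, and weight multiplicities do not depend on $q$.

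By the coproduct formula, each fixed word $Z$ acts on $V^{\otimes n}$ by operators $Z_q$ satisfying
$$\|Z_q\|\le\Gamma_n,\qquad\|Z_q-Z_{q'}\|\le\Gamma_n|q-q'|.\tag{4}$$

Let $u_q\in\operatorname{End}(V)\otimes\mathcal O_q$ be the unitary corepresentation of $V$, and let $u_q^{(n)}$ be that of $V^{\otimes n}$. Let $\mathrm{res}_i:C(K_q)\to C(SU_{q_i}(2))$ be restriction to the subgroup of the root $\alpha_i$. We need the following fact.

**(F)** *The entries of $\mathrm{res}_i(u_q)$ are linear combinations of finitely many fixed words in $a,b,a^*,b^*$, with coefficients smooth in $q\in J$.*

Indeed, in each weight space $\ker e_i$ has constant dimension, and so has a smooth orthonormal basis. Applying powers of $f_i$ and normalising decomposes $V$ smoothly into irreducible $SU_{q_i}(2)$-modules. Each of these embeds smoothly as the top component of a tensor power of $\mathbb C^2$.

The entries of $u_q^{(n)}$ span an increasing sequence of finite-dimensional \*-closed subspaces $\mathcal O^n_q$, with $\mathcal O_q^n\mathcal O_q^m\subset\mathcal O_q^{n+m}$. If $V_\lambda\subset V^{\otimes n}$, then $|\lambda|\le Cn$. Otherwise $\lambda=\sum\lambda_i\varpi_i$ has $\sum\lambda_i>n$, and Weyl's formula gives
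$$\dim V_\lambda\ge\prod_i(1+\lambda_i)>n.\tag{5}$$

Write $\|x\|_2^2=h(x^*x)$, and let $\rho$ be the half-sum of the positive roots. For $\xi\in V_\lambda$ of weight $\mu$, the Schur relations read
$$h(c_{\xi,v}^*c_{\xi',v'})=\frac{q^{2(\rho,\mu)}\langle\xi',\xi\rangle\langle v,v'\rangle}{\dim_qV_\lambda},\qquad \dim_qV_\lambda\ge\dim V_\lambda.\tag{6}$$

Consequently $\mathcal O_q^n$ has an orthogonal basis of at most $Cn^C$ coefficients $c_{\xi,v}$, with unit vectors $\xi,v\in V^{\otimes n}$ and $\|c_{\xi,v}\|_2\ge\Gamma_n^{-1}$. Expanding in this basis, every $y\in\mathcal O_q^n$ can be written as
$$y=(\varphi\otimes\mathrm{id})(u_q^{(n)}),\qquad\varphi\in\operatorname{End}(V^{\otimes n})^*,\quad\|\varphi\|\le\Gamma_n\|y\|.\tag{7}$$

### 3.2 States from quantised intervals

For bounded functionals put $\phi*\psi=(\phi\otimes\psi)\Delta$ and $R_\phi=(\mathrm{id}\otimes\phi)\Delta$. Then $R_{\phi*\psi}=R_\phi R_\psi$. Also $R_\phi c_{\xi,v}=c_{\xi,\hat\phi v}$, where $\langle\xi,\hat\phi v\rangle=\phi(c_{\xi,v})$.

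Let $\mathcal B_q$ be the algebra of the full flag manifold, spanned by the $c_{\xi,v}$ with $v$ of weight zero.

On $C(SU_{q_i}(2))$, let $\mathbb E$ be the average over left and right circle translations. It maps the coordinate algebra onto $\mathbb C[A]$. For $t\in X_{q_i}$, define a state of $C(K_q)$ by
$$\omega_{i,t}=\mathrm{ev}_t\circ\mathbb E\circ\mathrm{res}_i.$$
Every module splits into irreducible $SU_{q_i}(2)$-modules spanned by weight vectors. On each of them, $\hat\omega_{i,t}$ is a multiple of the projection onto $\ker H_i$. Thus $\hat\omega_{i,t}$ preserves weight spaces, and $R_{\omega_{i,t}}$ preserves $\mathcal B_q$.

**Lemma 2.** *For $x\in\mathcal B_q$, we have $\|R_{\omega_{i,t}}x-x\|\le\pi\sqrt t\,\|\partial_{e_i}x\|$.*

*Proof.* Let $\psi\in C(K_q)^*$ have norm at most $1$, and put $y=(\psi\otimes\mathrm{res}_i)\Delta x$. Then $y$ is invariant under right circle translations, and $\partial_ey=(\psi\otimes\mathrm{res}_i)\Delta(\partial_{e_i}x)$.

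Hence $\mathbb Ey=P(A)$ is an average of left translates of $y$. Left translations commute with $\partial_e$, so $\|\partial_eP(A)\|\le\|\partial_{e_i}x\|$. We have $P(t)=\psi(R_{\omega_{i,t}}x)$. The restriction of $y$ to the circle is constant, so $P(0)=\epsilon(y)=\psi(x)$. Apply Lemma 1 and take the supremum over $\psi$. ∎

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ of the longest Weyl group element, and define the positive integers
$$m_j=\langle s_{i_{j+1}}\cdots s_{i_N}\rho,\alpha_{i_j}^\vee\rangle.$$
Let $\nu_j$ be the probability measure on $X_{q_{i_j}}$ with $\nu_j([0,t])=t^{m_j}$ for all $t\in X_{q_{i_j}}$. Put $\mu_j=\int\omega_{i_j,t}\,d\nu_j(t)$, and let $h_T$ be integration over $T$.

**Lemma 3.** *For every $q\in(0,1]$, we have $h=\mu_1*\cdots*\mu_N*h_T$.*

*Proof.* Let $q<1$. Let $\vartheta_{i,k}$ be $\mathrm{res}_i$ followed by the vector state of $\xi_k$ in the fibre $z=-1$ of (2). Reshetikhin and Yakimov [RY, Theorem 5.2 and Proposition 4.3] prove that
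$$h=\tilde\mu_1*\cdots*\tilde\mu_N*h_T,\qquad\tilde\mu_j=(1-q_{i_j}^{2m_j})\sum_{k\ge0}q_{i_j}^{2m_jk}\vartheta_{i_j,k}.$$
Their parameter is our $q^{-1}$. They take $K$ simple, and the semisimple case follows by tensor products.

On the Podleś sphere, the vector state of $\xi_k$ equals $\mathrm{ev}_{q^{2k}}\circ\mathbb E$. Hence $R_{\tilde\mu_j}=R_{\mu_j}$ on $\mathcal B_q$. These maps preserve $\mathcal B_q$, and $R_{h_T}$ maps $\mathcal O_q$ into $\mathcal B_q$. This proves the lemma for $q<1$.

To reach $q=1$, evaluate both sides on $u_q^{(n)}$. By (F), the entries of $\hat\mu_j$ are finite combinations, with continuous coefficients, of moments of $\nu_j$. These moments are continuous at $q=1$. The operator $\hat h$ is the kernel projection of $\sum_i(f_ie_i+H_i^2)$. It has constant rank, so it too is continuous. Now let $q\to1$. ∎

## 4. Uniform finite-dimensional approximation

Put $Q=2\sum_jm_j$ and $\beta=1/(2Q+2)$.

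**Proposition 4.** *For $x\in\mathcal B_q$ and $n\ge1$,*
$$\|x-h(x)\|\le\pi N\ell_q(x),\qquad\operatorname{dist}(x,\mathcal O_q^n)\le Cn^{-\beta}\ell_q(x).$$

*Proof.* Let $0<\delta\le1$. Define $\phi_j$ like $\mu_j$, but with $\nu_j$ conditioned on $[0,\delta^2]$. Put $\phi=\phi_1*\cdots*\phi_N$ and $R=R_\phi$. We have the telescoping identity
$$Rx-x=\sum_jR_{\phi_1}\cdots R_{\phi_{j-1}}(R_{\phi_j}x-x).$$
Each $R_{\phi_j}$ is a contraction, so Lemma 2 gives
$$\|Rx-x\|\le\pi N\delta\,\ell_q(x).\tag{8}$$
For $\delta=1$ we have $Rx=h(x)$ by Lemma 3. This proves the first inequality.

Next, $\nu_j([0,\delta^2])\ge(q_{i_j}\delta)^{2m_j}$, so $\phi_j\le(q_{i_j}\delta)^{-2m_j}\mu_j$. Convolution preserves the order of positive functionals. By Lemma 3,
$$\phi\le Gh\ \text{ on }\overline{\mathcal B_q},\qquad G=C\delta^{-Q}.$$

This domination has two consequences. First, $\Delta\mathcal B_q\subset\mathcal O_q\otimes\mathcal B_q$, so the Kadison–Schwarz inequality gives $(Ry)^*Ry\le R(y^*y)\le Gh(y^*y)$ for $y\in\mathcal B_q$. That is,
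$$\|Ry\|\le G^{1/2}\|y\|_2.\tag{9}$$
Second, for unit vectors $\xi,v\in V_\lambda$ of weight zero, (6) gives
$$|\langle\xi,\hat\phi v\rangle|^2\le\phi(c_{\xi,v}^*c_{\xi,v})\le G/\dim V_\lambda.$$
Since $\hat\phi$ preserves the zero weight space, (5) and (6) imply
$$\|Ry\|_2\le(G/n)^{1/2}\|y\|_2\qquad(y\in\mathcal B_q,\ y\perp\mathcal O_q^n).\tag{10}$$

Let $x_n$ be the orthogonal projection of $x$ onto $\mathcal O_q^n$. Then $x-x_n\in\mathcal B_q$, and $\|x-x_n\|_2\le\|x-h(x)\|_2\le\pi N\ell_q(x)$. By (8)–(10),
$$\|x-R^2x_n\|\le2\|x-Rx\|+\|R^2(x-x_n)\|\le\pi N\big(2\delta+Gn^{-1/2}\big)\ell_q(x).$$
Since $R^2x_n\in\mathcal O_q^n$, taking $\delta=n^{-\beta}$ finishes the proof. ∎

**Lemma 5.** *For $x\in\mathcal O_q$ and integers $1\le r\le n$,*
$$\|x-h(x)\|\le\pi(N+|I|)\ell_q(x),\qquad
\operatorname{dist}\big(x,\mathcal O_q^{(|I|+1)n}\big)\le\big(Cr^{-1/2}+\Gamma_rn^{-\beta}\big)\ell_q(x).$$

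*Proof.* Assume $\ell_q(x)\le1$ and $h(x)=0$. Let $x_\nu$ be the component of weight $\nu$ for right translation by $T$. Since $\partial_{e_i}(x_\nu)=(\partial_{e_i}x)_{\nu+\alpha_i}$ and $\partial_{H_i}(x_\nu)=(\partial_{H_i}x)_\nu$, we have $\ell_q(x_\nu)\le1$.

Right translation by $\exp(i\sum t_jH_j)$ moves $x$ by at most $\sum|t_j|$. Thus $\|x-x_0\|\le\pi|I|$, and Proposition 4 applied to $x_0$ gives the first claim. For the same reason, the product Fejér mean of order $r$ is within $Cr^{-1/2}$ of $x$. This mean is a combination, with coefficients in $[0,1]$, of the $x_\nu$ with all $|\nu(H_j)|<r$. It therefore suffices to approximate each such $x_\nu$ within $\Gamma_rn^{-\beta}$.

The weights of $V$ include $0$ and all $\pm\varpi_j$. So some irreducible $V_\lambda\subset V^{\otimes|I|r}$ contains a unit vector $v$ of weight $-\nu$. Put $w_a=c_{\xi_a,v}$, where $(\xi_a)$ is an orthonormal basis of $V_\lambda$. There are at most $Cr^C$ indices $a$, and
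$$\sum_aw_a^*w_a=1,\qquad w_ax_\nu\in\mathcal B_q.$$
The twisted Leibniz rule, (4) and $\|x_\nu\|\le C$ give $\ell_q(w_ax_\nu)\le\Gamma_r$. By Proposition 4 there are $y_a\in\mathcal O_q^n$ with $\|w_ax_\nu-y_a\|\le\Gamma_rn^{-\beta}$. Then $\sum_aw_a^*y_a\in\mathcal O_q^{n+|I|r}$ is the required approximation. ∎

We now make the approximation contractive for $L_q$. Let $\chi=(\operatorname{Tr}\otimes\mathrm{id})(u_q)$, which is self-adjoint. Define
$$\psi_m(x)=\frac{h(\chi^mx\chi^m)}{h(\chi^{2m})},\qquad\sigma_m=\big((\psi_m*h_{M'})\otimes\mathrm{id}\big)\Delta.$$

**Proposition 6.** *The map $\sigma_m$ is unital and completely positive, and it sends $Y_q$ into $\mathcal Y_q\cap\mathcal O_q^{2m}$. For $x\in\mathcal Y_q$ and $1\le r\le n$,*
$$L_q(\sigma_mx)\le L_q(x),\qquad\|\sigma_mx-x\|\le\varepsilon(r,n,m)L_q(x),$$
*where $\varepsilon(r,n,m)=Cr^{-1/2}+\Gamma_rn^{-\beta}+\Gamma_nm^{-1/2}$.*

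*Proof.* The state $\psi_m$ vanishes on the coefficients of $V_\lambda$ unless $V^{\otimes m}\otimes V_\lambda\otimes V^{\otimes m}$ has a nonzero invariant vector. That happens only if $V_\lambda\subset V^{\otimes2m}$, which gives the claim about the range. The map $\sigma_m$ is completely contractive and commutes with every $\partial_Z$, so it is contractive for $L_q$.

The moment $h(\chi^k)$ is the multiplicity of the trivial module in $V^{\otimes k}$, so it does not depend on $q$. On the classical group, $|\chi|$ attains the value $\dim V$ only at the identity, because $V$ is faithful and has a trivial summand. This maximum is nondegenerate. Laplace's method therefore gives
$$\dim V-\psi_m(\chi)=\frac{\int_K(\dim V-\chi)\chi^{2m}}{\int_K\chi^{2m}}\le\frac Cm.$$

Put $\eta_m=\chi^m/\|\chi^m\|_2\in L^2(K_q)$. For an orthonormal basis $(v_a)$ of $V$,
$$\sum_a\|(u_q-1)(v_a\otimes\eta_m)\|^2=2(\dim V-\psi_m(\chi))\le C/m.$$
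Telescoping the $n$ unitary factors of $u_q^{(n)}$ gives $\|\hat\psi_m-1\|\le Cnm^{-1/2}$ on $V^{\otimes n}$. The map $S_m=(\psi_m\otimes\mathrm{id})\Delta$ sends $u_q^{(n)}$ to $\hat\psi_mu_q^{(n)}$. By (7),
$$\|S_my-y\|\le\Gamma_nm^{-1/2}\|y\|\qquad(y\in\mathcal O_q^n).$$

Now let $L_q(x)\le1$ and $h(x)=0$. Let $y$ be a nearest point to $x$ in $\mathcal O_q^{(|I|+1)n}$. By Lemma 5, $\|y\|\le2\|x\|\le C$ and
$$\|S_mx-x\|\le2\|x-y\|+\|S_my-y\|\le\varepsilon(r,n,m).$$
Finally apply the contraction $(h_{M'}\otimes\mathrm{id})\Delta$, which fixes $x$ and sends $S_mx$ to $\sigma_mx$. ∎

**Proof of Theorem A(a).** We can make $\varepsilon(r,n,m)$ arbitrarily small, uniformly on $J$, by choosing $r$, then $n$, then $m$ large. In particular $\sigma_mx\to x$ for every $x\in Y_q$.

Suppose $x\in\mathcal Y_q$ is a norm limit of elements $x_k\in\mathcal Y_q$ with $L_q(x_k)\le1$. Since $\sigma_m$ has finite rank, $L_q(\sigma_mx)=\lim_kL_q(\sigma_mx_k)\le1$. Since $\sigma_mx\to x$ inside a finite-dimensional space, $L_q(x)\le1$. Thus closing the unit ball does extend $L_q$.

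The bound $\|x-h(x)\|\le CL_q(x)$ and the estimates of Proposition 6 pass to this closure. The set $\{x:L_q(x)\le1,\ h(x)=0\}$ is therefore bounded and is uniformly approximated by finite-dimensional subspaces. So it is totally bounded, which is Rieffel's criterion [R1, Theorem 1.8]. ∎

## 5. Nearby representations

**Lemma 7** (after [HR]). *Let $\mathsf A\subset B(H)$ and $\mathsf B\subset B(H')$ be separable unital C\*-algebras on separable Hilbert spaces. Let $u\in M_2(\mathsf A)$ and $v\in M_2(\mathsf B)$ be unitaries, and let $0<\delta$. Suppose that unital completely positive maps $\Phi:\mathsf A\to B(H')$ and $\Psi:\mathsf B\to B(H)$ satisfy*
$$\|\Phi(u)-v\|\le\delta,\qquad\|\Psi(v)-u\|\le\delta.$$
*Then $\mathsf A$ and $\mathsf B$ have faithful unital representations on one Hilbert space in which $\|u-v\|\le8\kappa$, where $\kappa=\delta+\sqrt{2\delta}$.*

*Proof.* Write $x\sim_ty$ if some conjugate of $x$ by a unitary of the form $1_2\otimes U$ is within $t$ of $y$.

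Dilate $\Phi$ to a unital representation $\pi$ on a separable space $H'\oplus H''$. After adding a summand we may assume that $\pi$ is faithful. The unitary $\pi(u)$ has a corner within $\delta$ of the unitary $v$, so its off-diagonal blocks have norm at most $\sqrt{2\delta}$. Thus $\pi(u)\sim_\kappa v\oplus s$ for some operator $s$.

By Voiculescu's theorem [V], the countably infinite multiples of two faithful unital separable representations are approximately unitarily equivalent. Hence
$$u^\infty\sim_{2\kappa}v^\infty\oplus s^\infty\sim_0v^\infty\oplus(v^\infty\oplus s^\infty)\sim_{2\kappa}v^\infty\oplus u^\infty.$$
By symmetry, $v^\infty\sim_{4\kappa}u^\infty\oplus v^\infty$. Therefore $u^\infty\sim_{8\kappa}v^\infty$. ∎

**Proposition 8.** *Fix $q'\in J$. For $q$ near $q'$, there are faithful unital representations of $C(K_q)$ and $C(K_{q'})$ on one Hilbert space such that $\|u_q-u_{q'}\|\to0$ as $q\to q'$. If $q'=1$, they can be chosen with $\|u_q-u_1\|\le C(1-q)^{1/6}$.*

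*Proof.* **Rank one.** We first prove the statement for the generators $a,b$ of $SU_q(2)$. For $q'<1$, the operators (2) are norm continuous in $q$, and nothing more is needed.

For $q'=1>q$, put
$$\delta=(1-q)^{1/3},\qquad l=\lceil1/\delta\rceil,\qquad t_j=q^{\max(j,0)},\qquad s_j=\sqrt{1-t_j^2}\quad(j\in\mathbb Z).$$
If $|j-k|\le l$, then $|t_j-t_k|\le2\delta^2$ and $|s_j-s_k|\le2\delta$. For $j>-l$ and $w\in\mathbb T$, define
$$v_{j,w}=l^{-1/2}\sum_{k=\max(j,0)}^{j+l-1}w^{-k}\xi_k.$$
Then $\sum_j\int|v_{j,w}\rangle\langle v_{j,w}|\,dw=1$. Let $g(j,w,z)\in SU(2)$ be the point with coordinates $(a,b)=(ws_j,zt_j)$.

Define a unital completely positive map $\Psi$ on $C(SU(2))$, fibrewise in $z$, by
$$\Psi(F)=\sum_{j>-l}\int F(g(j,w,z))\,|v_{j,w}\rangle\langle v_{j,w}|\,dw.$$
Direct calculation gives
$$\Psi(a)\xi_k=\frac1l\sum_{j=k-l+2}^ks_j\,\xi_{k+1},\qquad\Psi(b)\xi_k=\frac zl\sum_{j=k-l+1}^kt_j\,\xi_k.$$
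These operators are within $C\delta$ of those in (2).

Conversely, every point of $SU(2)$ is within $C\delta$ of some $g(j,w,z)$ with $j\ge0$. In the fibre $z$ of (2), the vector state of $v_{j,w}$ sends
$$a\mapsto\frac wl\sum_{k=j+1}^{j+l-1}s_k,\qquad b\mapsto\frac zl\sum_{k=j}^{j+l-1}t_k.$$
These values are within $C\delta$ of the coordinates of that point. Represent $C(SU(2))$ diagonally over a countable dense set, and let $\Phi$ be the direct sum of the corresponding states. Lemma 7, applied to the fundamental unitaries, gives the bound $C\sqrt\delta=C(1-q)^{1/6}$.

**General rank.** Let
$$\Theta_q:C(K_q)\to C(SU_{q_{i_1}}(2))\otimes\cdots\otimes C(SU_{q_{i_N}}(2))\otimes C(T)$$
be the iterated coproduct followed by the restriction maps. By Lemma 3 the faithful state $h$ factors through $\Theta_q$, so $\Theta_q$ is injective.

Use the rank-one representations in the first $N$ factors, and a fixed faithful representation of $C(T)$ in the last. Then $\Theta_q(u_q)$ is the product of the unitaries $\mathrm{res}_{i_j}(u_q)$, each in its own tensor leg, and a unitary independent of $q$. Fact (F) gives the required estimate for each factor. ∎

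## 6. Proof of Theorem A(b) and (c)

We first compare the projections $p_q$ on $V^{\otimes n}$. If $S=\emptyset$, they do not depend on $q$. Otherwise, let $v$ be fixed by $T_M$. Regard $c_{\xi,v}$ as a matrix coefficient of the semisimple quantum group with simple roots $S$. Apply the first inequality of Proposition 4 for that group, and evaluate at the counit. Taking the supremum over unit vectors $\xi$ gives
$$\|v-p_qv\|\le\pi N\max_{j\in S}\|e_jv\|.$$
Apply this to $v$ in the range of $p_{q'}$, which the $e_j$ at parameter $q'$ annihilate. By (4), $\|(1-p_q)p_{q'}\|\le\Gamma_n|q-q'|$. The same holds with $q,q'$ interchanged, and for $M'$. Hence
$$\|p_q-p_{q'}\|+\|p'_q-p'_{q'}\|\le\Gamma_n|q-q'|\quad\text{on }V^{\otimes n}.\tag{11}$$

Work in the representations of Proposition 8, and put $\eta=\|u_q-u_{q'}\|+|q-q'|$. Let $x=x^*\in Y_q$ satisfy $L_q(x)\le1$. We look for a nearby element of the unit ball of $L_{q'}$. Both balls are invariant under adding real scalars, so we may assume $h(x)=0$. Then $\|x\|\le C$.

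Put $y=\sigma_mx$. This element is self-adjoint, and
$$L_q(y)\le1,\qquad\|y\|\le C,\qquad\|x-y\|\le\varepsilon(r,n,m).$$
Apply (7) to $y$, and then apply the projection $c_{\xi,v}\mapsto c_{p'_q\xi,p_qv}$, which fixes $y$. This gives $\varphi$ with $\|\varphi\|\le\Gamma_m$ and
$$y=(\varphi\otimes\mathrm{id})\big(p'_q\,u_q^{(2m)}p_q\big).$$
Define $y'\in\mathcal Y_{q'}$ by the same formula with $q'$ in place of $q$. For every word $Z$,
$$\partial_Zy=(\varphi\otimes\mathrm{id})\big(p'_q\,u_q^{(2m)}Z_q\,p_q\big),$$
and likewise for $y'$.

We have $\|u_q^{(2m)}-u_{q'}^{(2m)}\|\le2m\eta$. Together with (4) and (11), this gives
$$\|y-y'\|\le\Gamma_m\eta,\qquad\|\partial_Zy-\partial_Zy'\|\le\Gamma_m\eta,\qquad\|\partial_Zy\|\le\Gamma_m$$
for the finitely many words occurring in $L_q$. The $\gamma_Z$ are Lipschitz, so there is $\theta=\Gamma_m\eta$ with $\|y-y'\|\le\theta$ and $L_{q'}(y')\le1+\theta$.

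The self-adjoint element $x'=(y'+y'^*)/(2+2\theta)$ then satisfies $L_{q'}(x')\le1$ and $\|x'-y\|\le C\theta$. The argument is symmetric in $q$ and $q'$, so
$$\mathfrak d(q,q')\le Cr^{-1/2}+\Gamma_rn^{-\beta}+\Gamma_nm^{-1/2}+\Gamma_m\eta\qquad(1\le r\le n).\tag{12}$$

For (b), choose $r$, then $n$, then $m$ so that the first three terms are small throughout $J$. Then let $q\to q'$, so that $\eta\to0$.

For (c), take $q'=1$, so that $\eta\le C(1-q)^{1/6}$. For $k\le(1-q)^{-1}$ the factor $q^{-Ck}$ is bounded. In that range, the bounds in (12) satisfy $\Gamma_k\le Ck^c$ for a fixed $c\ge1$. Choose integers $b_1\ge(c+\frac12)/\beta$ and $b_2\ge2cb_1+1$, and put
$$\alpha=\frac1{12cb_2+6},\qquad r=\lfloor(1-q)^{-2\alpha}\rfloor,\qquad n=r^{b_1},\qquad m=r^{b_2}.$$
Then $r\le n\le m\le(1-q)^{-1}$. Each of the four terms in (12) is at most $Cr^{-1/2}\le C(1-q)^\alpha$. ∎

## 7. Proof of Theorem B

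Let $M'$ be trivial, $T_M=T$ and $S=I\setminus\{o\}$, where $K$ is simple and $\alpha_o$ has coefficient one in the highest root.

### The operator

We recall the Heckenberger–Kolb Dolbeault complex [HK]. For the associated Dirac operators see [Kr, DD, DOS].

Let $\mathfrak u_q$ be the irreducible $M_q$-module with a lowest weight vector $z$ of weight $\alpha_o$. Locally in $q$, it has a basis $Z_az$, where the $Z_a$ are fixed words in the $e_j$, $j\in S$, and $Z_1=1$. Let $(z^a)$ be the dual basis, and put $\nabla_a=\partial_{Z_ae_o}$.

The quantum exterior algebra $\Lambda_q$ is generated by the $z^a$. Its relations are the components of the multiplicity-free tensor square that deform the symmetric tensors. Its graded dimensions are classical. The Dolbeault complex is the space $\Omega_q$ of $M_q$-invariants in $\Lambda_q\otimes\mathcal O_q$. Its differential is equivariant for the left coaction of $K_q$ and satisfies
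$$[\bar\partial,x]=\sum_a\varepsilon_a\otimes\nabla_ax\qquad(x\in\mathcal Y_q),\tag{13}$$
where $\varepsilon_a$ is left multiplication by $z^a$. The opposite convention interchanges the $e$'s and $f$'s, and by (1) the proof below is unaffected.

The relation spaces vary smoothly in $q$ and the graded dimensions are constant, so the algebras $\Lambda_q$ form a smooth family. Give them invariant inner products that are smooth in $q$, make the degrees orthogonal, and equal the usual exterior inner product at $q=1$. Any such choice is allowed. The quotient inner products, rescaled by a constant in each degree, are one example. In local orthonormal frames the $\varepsilon_a$ are then smooth matrix functions of $q$.

Let $\mathcal H$ be the closure of $\Omega_q$ in $\Lambda_q\otimes L^2(K_q)$. The symmetric operator $\bar\partial+\bar\partial^*$ preserves the finite-dimensional isotypic components of the left coaction. Its closure $D_q$ is therefore self-adjoint. We do not need compactness of its resolvent.

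### Admissibility

Embed $\Lambda_q$ as a unitary $M_q$-submodule of a $K_q$-module $W$. Let $\mathsf v\in\operatorname{Hom}(\Lambda_q,W)\otimes\mathcal O_q$ be the restriction to $\Lambda_q$ of the unitary corepresentation of $W$. Then $\mathsf v^*\mathsf v=1$, and the corepresentation identity gives
$$\mathsf v\,\Omega_q\subset W\otimes\mathcal Y_q,\qquad\mathsf v^*(W\otimes\mathcal Y_q)\subset\Omega_q.$$
So an element $F\in\operatorname{End}(\Lambda_q)\otimes\mathcal O_q$ preserves $\Omega_q$ exactly when $\mathsf vF\mathsf v^*\in\operatorname{End}(W)\otimes\mathcal Y_q$. In that case $F^*$ also preserves $\Omega_q$.

Moreover, $\mathsf v$ identifies $\mathcal H$ with the range of $\mathsf v\mathsf v^*$ in $W\otimes L^2(Y_q,h)$. Since $h$ is faithful, the norm of such an $F$ on $\mathcal H$ is $\|\mathsf vF\mathsf v^*\|=\|F\|$. Applying this to (13) and to $[\bar\partial^*,x]=-[\bar\partial,x^*]^*$ gives
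$$L_q(x):=\|[D_q,x]\|=\Big\|\sum_a\big(\varepsilon_a\otimes\nabla_ax-\varepsilon_a^*\otimes(\nabla_a(x^*))^*\big)\Big\|\qquad(x\in\mathcal Y_q).$$

By (1), $(\nabla_a(x^*))^*$ is $\partial_Zx$ for a word $Z$ in the $f_i$, multiplied by a signed power of $q$. So $L_q$ has the required form. Compressing to the block from degree $0$ to degree $1$ gives $\ell_q(x)=\|\partial_{e_o}x\|\le CL_q(x)$. Thus $L_q$ is admissible. It is Leibniz because it is a commutator norm.

### The maximal domain

The formula $U(y\otimes\omega)=\omega_{(-1)}y\otimes\omega_{(0)}$ defines a unitary on $L^2(K_q)\otimes\mathcal H$. It commutes with $1\otimes D_q$ and satisfies $U(1\otimes x)U^*=\Delta(x)$.

Suppose that $x\in Y_q$ preserves $\operatorname{Dom}D_q$ and has bounded commutator with $D_q$. Since $\psi_m$ is the vector state of $\eta_m$,
$$[D_q,\sigma_mx]=(\psi_m\otimes\mathrm{id})\big(U(1\otimes[D_q,x])U^*\big).$$
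Hence $L_q(\sigma_mx)\le\|[D_q,x]\|$, while $\sigma_mx\in\mathcal Y_q$ and $\sigma_mx\to x$. The maximal commutator seminorm is lower semicontinuous, so its unit ball is exactly the closure of the unit ball in $\mathcal Y_q$. Theorem A therefore applies to it.

At $q=1$, the Clifford relations give $L_1(x)=\sup|\bar\partial x|$ for real polynomial $x$. This is a constant multiple of $\sup|dx|$. So on real functions, $L_1$ is the Lipschitz seminorm of an invariant Riemannian metric on $K/M$. ∎

For $K=SU(2)$, a suitable normalisation gives $L_q(x)=q^{1/2}\max\{\|\partial_ex\|,\|\partial_e(x^*)\|\}$. This is the Dąbrowski–Sitarz seminorm used in [GKK, AKK]. In Theorem A, taking $M=T$ with $M'$ trivial gives the Podleś spheres, and taking $M=M'=T$ gives the quantised intervals.
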